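\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\T}{{\mathbb T^3}}
\newcommand{\R}{{\mathbb R^3}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\nm}[2]{\|#1\|_{L^1_{#2}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathsf P}
\newcommand{\XX}{\mathsf X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{Div}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
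\newtheorem{remark}[theorem]{Remark}

\title{Relaxation of large data and thermoacoustic instability\\
for a thermostatted Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a Boltzmann gas on the three-dimensional torus, coupled to a
reservoir of nonuniform temperature. Evans and Pilakoutas proved exponential
relaxation for data below a Gaussian, provided that self collisions are weak
in terms of the size of the data.

We remove the dependence on the data. Below a threshold fixed by the collision
kernel and the extreme reservoir temperatures, every datum of finite energy
and entropy has a global DiPerna--Lions solution, and all these solutions
converge to the same stationary state. The convergence is exponential, in
weighted \(L^1\) and in relative entropy, with constants independent of the
datum. This covers Maxwell molecules and all hard potentials.

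The threshold itself cannot be removed in general. For Maxwell molecules we
construct a smooth reservoir and a stationary state with an exponentially
growing sound wave.
\end{abstract}

\section{Introduction}

A gas in contact with a reservoir of nonuniform temperature settles, if it
settles at all, into a state which carries heat and has no explicit formula.
Evans and Pilakoutas \cite{EP} proved that such a state attracts a bounded
set of initial data when collisions with the reservoir dominate. The allowed
strength of self collisions in their theorem shrinks as the set grows, so a
given nonlinear equation is only controlled on a bounded set. This leaves two
questions. Does the stationary state attract all data at a fixed positive
strength of self collisions? Does it do so at every strength? We show that
the answer to the first is yes, and that the answer to the second is no.

\subsection{Model and Notation}

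The equation is
\begin{equation}\label{eq:B}
 \partial_tf+v\cdot\nabla_xf=(1-\alpha)Q(f,M_{\tau(x)})+\alpha Q(f,f),
 \qquad (x,v)\in\T\times\R,
\end{equation}
where \(\T=\mathbb R^3/\mathbb Z^3\), \(0\le\alpha<1\), and \(f(t)\) is a
probability density. The collision kernel is \(|v-v_*|^\gamma/(4\pi)\) with
\(\gamma\ge0\), and \(M_T(v)=(2\pi T)^{-3/2}e^{-|v|^2/(2T)}\). The reservoir
temperature is measurable, with
\[
 0<\tau_-\le\tau(x)\le\tau_+<\infty .
\]
Put \(\jv=(1+|v|^2)^{1/2}\) and \(W=e^{a|v|^2}\), with \(0<a<1/(2\tau_+)\).
Integrals without a stated measure are over \(\T\times\R\). We use
\[
 \nm hk=\int\jv^k|h|,\qquad \|h\|_{L^1(W)}=\int W|h|,\qquad
 \|h\|_{L^\infty(W)}=\|Wh\|_{L^\infty},
\]
and the relative entropy \(H(f\,|\,F)=\int(f\log(f/F)-f+F)\).

\subsection{Main Results}

By a DiPerna--Lions solution we mean a mild solution which is a weak limit of
solutions with truncated collision kernels (Definition~\ref{def:DL}). This
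class contains the regular solutions of \eqref{eq:B}, that is, the bounded
solutions with a bounded local moment of order \(2+\gamma\). In particular it
contains the solutions of \cite{EP}.

\begin{theorem}[Relaxation of all data of finite energy and entropy]
\label{thm:relax}
Let \(\gamma\ge0\). There are \(\alpha_0,\lambda,C>0\), depending only on
\(\gamma,\tau_-,\tau_+\), such that the following holds for
\(0\le\alpha\le\alpha_0\). Let \(F_\alpha\) be the stationary state of
\cite{EP}, and let \(f_{\rm in}\) be any probability density with
\[
 \int f_{\rm in}\bigl(|v|^2+|\log f_{\rm in}|\bigr)<\infty .
\]
Then \eqref{eq:B} has a global DiPerna--Lions solution with datum
\(f_{\rm in}\). Every DiPerna--Lions solution with this datum satisfies, on
its interval of definition,
\begin{equation}\label{eq:main}
 \nm{f(t)-F_\alpha}2+H(f(t)\,|\,F_\alpha)
 \le Ce^{-\lambda t}
 \Bigl(\nm{f_{\rm in}-F_\alpha}2+H(f_{\rm in}\,|\,F_\alpha)\Bigr).
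\end{equation}
In particular, \(F_\alpha\) is the only stationary solution in this class.
\end{theorem}

In \cite[Theorem~1.1]{EP} the data satisfy
\(\|f_{\rm in}\|_{L^1(W)}+\|f_{\rm in}\|_{L^\infty(W)}\le R\), both
\(\alpha_0\) and \(C\) depend on \(R\), and the stationary state is unique
within that set. Theorem~\ref{thm:relax} needs no Gaussian bound and no
radius. The distance in \eqref{eq:main} is weaker than theirs, as the data
may be unbounded. We do not assert uniqueness for the Cauchy problem with
large data. However, a DiPerna--Lions solution agrees with a solution below a
Gaussian for as long as the latter exists (Remark~\ref{rem:ws}).

Evans and Pilakoutas suggested that amplification of sound by a temperature
gradient might force some restriction on \(\alpha\)
\cite[Section~1.2]{EP}. Our second result confirms this.

\begin{theorem}[Thermoacoustic instability]\label{thm:unstable}
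Let \(\gamma=0\). There are a smooth positive profile \(\tau=\tau(x_1)\),
numbers \(\alpha\in(0,1)\) and \(a\in(0,1/(2\tau_+))\), and a stationary
probability density \(F\) with
\[
 ce^{-C|v|^2}\le F\le CW^{-2},
\]
such that the linearisation of \eqref{eq:B} at \(F\) has a nonreal eigenvalue
with positive real part. For all \(A,\delta>0\) there are \(t>0\) and a
regular solution \(f\) on \([0,t]\) with
\(\|f(0)-F\|_{L^\infty(W)}<\delta\) and
\begin{equation}\label{eq:growth}
 \|f(t)-F\|_{L^1}>A\Bigl(\|f(0)-F\|_{L^1(W)}+\|f(0)-F\|_{L^\infty(W)}
 +H(f(0)\,|\,F)\Bigr).
\end{equation}
\end{theorem}

A state attracting all solutions would have to be \(F\). Hence neither
\eqref{eq:main} nor the estimate of \cite[Theorem~1.1]{EP} extends to all
\(\alpha<1\). We do not determine the best threshold, and we leave open
whether instability also occurs for \(\gamma>0\).

\subsection{Previous Work}

\subsubsection{Nonequilibrium Stationary States}

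\paragraph{Reservoirs in the bulk.}
The closest work is \cite{EP}. We take from it the stationary state and the
estimates for the linear equation, as listed in Proposition~\ref{prop:EP}.
Fr\"ohlich and Gang \cite{FG} treated a uniform medium, with weak self
collisions and smooth data. Carlen, Lebowitz and Mouhot \cite{CLM} obtained
global convergence for spatially homogeneous Maxwell molecules coupled to
several reservoirs. For the BGK analogue of \eqref{eq:B}, Evans and Menegaki
\cite{EM} proved linear stability at small \(\alpha\) and high temperature.

\paragraph{Thermal walls.}
Esposito, Guo, Kim and Marra \cite{EGKM} constructed stable stationary states
for diffuse walls, and Medina \cite{Medina} did so for Maxwell walls. In both
works the wall temperature is nearly constant and the datum is close to the
stationary state.

\subsubsection{Large Data}

Global solutions without a reservoir are due to DiPerna and Lions \cite{DL};
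a recent preprint \cite{OAI} gives examples of nonuniqueness for hard spheres.
The convergence rates of Desvillettes and Villani \cite{DV} and of Gualdani,
Mischler and Mouhot \cite{GMM} apply to large solutions under assumed uniform
bounds. Two tools which need no such bounds are central here. The first is
the cancellation behind the \(L^1\) weak--strong uniqueness theorem of Lions
\cite{Lions}. The second is Serre's compensated integrability, which he
applied to the mass--momentum tensor of the Boltzmann equation \cite{Serre}.
We use it to bound the entropy of the spatial density. Lu \cite{Lu} controls
that entropy for Langevin dynamics by a related use of optimal transport.

\subsubsection{Instability}

The mechanism of Theorem~\ref{thm:unstable} goes back to Rayleigh
\cite{Rayleigh}; see Rott \cite{Rott} and Swift \cite{Swift} for the fluid
theory. Stationary Boltzmann solutions near fluid bifurcations were studied
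by Arkeryd and Nouri \cite{AN} and by Arkeryd, Esposito, Marra and Nouri
\cite{AEMN}. We use a truncated Hilbert expansion, as Caflisch
\cite{Caflisch} did. Our weight combines the local and global Maxwellians of
his decomposition of the remainder. Proving positivity by an estimate on the
negative part is an idea of Arkeryd and Nouri.

\subsection{Method of Proof}

However small \(\alpha\) is, self collisions dominate where the density is
large. We therefore cannot treat them as a small source in Duhamel's formula.
Instead we estimate the bounded and the concentrated parts of
\(w=f-F_\alpha\) in different ways.

\paragraph{The bounded part.}
Truncating \(w\) from above by a large Gaussian gives a supersolution of the
linear equation, up to an error of order \(\alpha\). Since \(w\) has zero
mass, a lower bound on \(w\) controls its \(L^1\) norm. The linear theory
then gives contraction, up to the initial mass above the Gaussian. This mass
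is a small multiple of an entropy.

\paragraph{The concentrated part.}
A collision with the reservoir spreads out the velocity of a particle, but
does not change the spatial density. Compensated integrability shows that, on
average in time, the spatial density accounts for at most two thirds of the
entropy of \(w_+\), up to terms linear in \(w\). The reservoir dissipates the
rest. A weighted sum of the norm and the entropy then contracts over a fixed
time. Relative entropy alone is not monotone \cite[Theorem~1.2]{EP}.

\paragraph{The growing wave.}
For Maxwell molecules, lowering the temperature scale shortens the mean free
path. In the limit we find an acoustic system with friction and heat
exchange, which is unstable when the temperature ratio is large. A resolvent
estimate, uniform in the mean free path, gives both the stationary state and
its unstable eigenvalue.

\paragraph{Plan of the paper.}
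Section~\ref{sec:model} defines the solutions and Section~\ref{sec:linear}
contains the estimates for the reservoir. We prove \eqref{eq:main} in
Section~\ref{sec:relax} and Theorem~\ref{thm:unstable} in
Section~\ref{sec:unstable}. Appendix~\ref{app} constructs the global
solutions.

\section{The Thermostatted Boltzmann Model}\label{sec:model}

\subsection{The Collision Law}

Let \(B=|v-v_*|^\gamma/(4\pi)\) and, for \(\sigma\in\mathbb S^2\),
\[
 v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad
 v_*'=\frac{v+v_*}2-\frac{|v-v_*|}2\sigma .
\]
With the usual abbreviations, \(Q=Q^+-Q^-\), where
\[
 Q^+(g,h)=\iint Bg'h_*'\dd\sigma\dd v_*,\qquad Q^-(g,h)=g\,\nu[h],\qquad
 \nu[h]=\int|v-v_*|^\gamma h_*\dd v_* .
\]
The gain \(Q^+\) is symmetric, and
\begin{equation}\label{eq:weak}
 \int\psi\,Q(g,g)\dd v=\frac12\iiint Bgg_*(\psi'+\psi_*'-\psi-\psi_*)
 \dd\sigma\dd v_*\dd v .
\end{equation}
If \(|g|\) lies below a fixed Gaussian, conservation of energy gives
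\begin{equation}\label{eq:bilinear}
 \nm{Q^\pm(g,h)}2+\nm{Q^\pm(h,g)}2\le C\nm h{2+\gamma}.
\end{equation}
We abbreviate
\[
 D=\partial_t+v\cdot\nabla_x,\qquad Kh=Q^+(h,M_\tau),\qquad
 \nu=\nu[M_\tau],\qquad Lh=Kh-\nu h .
\]

The next identity is a form of the change of variables in \cite{ADVW}. Put
\(s=|v'-v|/|v-v_*|\) and \(s_*=|v_*'-v|/|v-v_*|\), so that \(s^2+s_*^2=1\).

\begin{lemma}\label{lem:change}
If \(\sigma\) is uniform on \(\mathbb S^2\), then \(s^2\) is uniform on
\([0,1]\). For fixed \(v\) and measurable \(b,\psi\ge0\),
\[
 \frac1{4\pi}\iint b(s)\psi(v')\dd\sigma\dd v_*
 =2\int_0^1\frac{b(s)}{s^2}\dd s\int_\R\psi(u)\dd u .
\]
The same holds with \((s_*,v_*')\) in place of \((s,v')\).
\end{lemma}

\begin{proof}
The first claim follows from \(2s^2=1+\sigma\cdot(v_*-v)/|v_*-v|\). Both sides
of the identity are unchanged when \(\psi\) is rotated about \(v\), so we may
take \(\psi\) radial about \(v\). At fixed \(s\), the integral in \(v_*\) is
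then \(s^{-3}\int\psi\dd u\), and \(s\) has law \(2s\dd s\). For the last
claim replace \(\sigma\) by \(-\sigma\).
\end{proof}

\subsection{Types of Solutions}

A \emph{truncation} is a measurable function
\(\chi(t,x,v+v_*,|v-v_*|)\) with values in \([0,1]\). We write \(Q_\chi\) and
\(\nu_\chi\) for the operators with kernel \(\chi B\). The symmetry of the
gain, \eqref{eq:weak} and \eqref{eq:bilinear} remain valid for them.

\begin{definition}[Regular solution]
A family of probability densities \(f\in C([0,T];L^1)\) is a regular solution
with truncation \(\chi\) if \(f\) and \(\int\jv^{2+\gamma}f\dd v\) are
essentially bounded and
\[
 Df=(1-\alpha)Lf+\alpha Q_\chi(f,f)
\]
in distributions. On \([0,\infty)\) we require this for every \(T\). Regular
solutions of \eqref{eq:B} are those with \(\chi=1\).
\end{definition}

For a regular solution all gain and loss terms are bounded in \(L^1_2\). Thus
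\(f^\sharp(t,x,v)=f(t,x+tv,v)\) is absolutely continuous in \(t\) for almost
every \((x,v)\), and the chain rule holds for \(D\).

\begin{definition}[DiPerna--Lions solution]\label{def:DL}
Let \(I=[0,T]\) or \([0,\infty)\), and let \(f_{\rm in}\) have finite energy
and entropy. A function \(f\in C(I;L^1)\) is a DiPerna--Lions solution with
datum \(f_{\rm in}\) if the following hold.

(i) The gain \(\cG=(1-\alpha)Kf+\alpha Q^+(f,f)\) and the frequency
\(\beta=(1-\alpha)\nu+\alpha\nu[f]\) are locally integrable along almost every
characteristic, and
\begin{equation}\label{eq:mild}
 e^{\Theta(t)}f^\sharp(t)=f_{\rm in}+\int_0^te^{\Theta(s)}\cG^\sharp(s)\dd s,
 \qquad \Theta(t)=\int_0^t\beta^\sharp(s)\dd s .
\end{equation}

(ii) There are regular solutions \(f^k\), with truncations \(\chi_k\to1\)
almost everywhere, such that \(f^k(t)\rightharpoonup f(t)\) in \(L^1\) for
each \(t\), \(f^k(0)\to f_{\rm in}\) in \(L^1_2\), and
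\(\int f^k(0)\log f^k(0)\to\int f_{\rm in}\log f_{\rm in}\).
\end{definition}

Condition (i) is the exponential form of the renormalised equation in
\cite{DL}. We make no claim about solutions of (i) which do not satisfy (ii).

\section{Linear Estimates}\label{sec:linear}

\subsection{The Bath Semigroup and the Stationary State}

\begin{proposition}[Evans and Pilakoutas \cite{EP}]\label{prop:EP}
The following hold with positive constants depending only on
\(a,\gamma,\tau_\pm\).

\textup{(i)} \(c\jv^\gamma\le\nu\le C\jv^\gamma\) and
\(LW^{-1}\le C_0W^{-1}\).

\textup{(ii)} The equation \(Dh=Lh\) defines a positive, mass-preserving,
strongly continuous semigroup \(P_t\) on \(L^1(W)\). It satisfies
\(\|P_th\|_{L^\infty(W)}\le e^{C_0t}\|h\|_{L^\infty(W)}\) and, if
\(\int h=0\),
\[
 \|P_th\|_{L^1(W)}\le Ce^{-ct}\|h\|_{L^1(W)} .
\]

\textup{(iii)} There are \(\alpha_1\in(0,1/2]\) and \(R_*\) such that, for
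\(\alpha\le\alpha_1\), equation \eqref{eq:B} has a stationary probability
density with \(ce^{-C|v|^2}\le F_\alpha\le R_*W^{-1}\).

\textup{(iv)} For \(\gamma=0\), the operator \(WKW^{-1}\) has an integral
kernel bounded by a symmetric kernel \(\widetilde k\) with
\(\int\widetilde k(v,u)\dd u\le C/(1+|v|)\).
\end{proposition}

Part (i) is Lemma~3.1 of \cite{EP} and its proof, and part (ii) combines
Propositions~3.2 and~3.7 with Lemma~3.9. Part (iv) is Lemma~3.8. Part (iii)
is Theorem~1.1 with \(R=R_*\), together with Lemma~5.3. That lemma gives a
Gaussian lower bound for any stationary probability density in
\(L^\infty(W)\) and any \(\alpha<1\). Its constants depend on \(\alpha\) only
through a lower bound on \(1-\alpha\).

Except in Section~\ref{sec:unstable}, we fix \(a=1/(4\tau_+)\), assume
\(\alpha\le\alpha_1\), and write
\[
 F=F_\alpha,\qquad G=2R_*W^{-1}\ge2F .
\]
Constants \(c,C\) then depend only on \(\gamma,\tau_\pm\). A constant \(C_T\)
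may also depend on \(T\), and is nondecreasing in \(T\).

The average of \(|v'|^2-|v|^2\) over \(\sigma\) is \((|v_*|^2-|v|^2)/2\).
Hence, for \(h\ge0\),
\begin{equation}\label{eq:drift}
 \int\jv^2Lh\le\int\bigl(C\jv^\gamma-\tfrac12\nu|v|^2\bigr)h
 \le C\|h\|_{L^1}-c\nm h{2+\gamma}.
\end{equation}

\begin{lemma}[Lower bound for supersolutions]\label{lem:super}
Let \(z\in C([0,T];L^1)\) satisfy \(Dz\ge Lz-e\), where \(Dz\), \(\nu z\) and
\(e\ge0\) are integrable. If \(h\in L^1_2\) and \(\int h=0\), then
\[
 \|z_-(t)\|_{L^1}\le\frac C{1+t}\nm h2+\|(h-z(0))_+\|_{L^1}
 +\int_0^t\|e\|_{L^1}\dd s .
\]
\end{lemma}

\begin{proof}
For \(R\ge1\) let
\(h_R=h\one_{\{|v|\le R\}}+M_{\tau_-}\int h\one_{\{|v|>R\}}\). This function
has zero mass, and
\[
 \|h-h_R\|_{L^1}\le2R^{-2}\nm h2,\qquad
 \|h_R\|_{L^1(W)}\le Ce^{aR^2}\|h\|_{L^1}.
\]
Put \(y(s)=P_sh_R\). Since \(K\) is positive,
\(D(y-z)_+\le L(y-z)_++e\). Integrate this inequality, using conservation of
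mass by \(L\), and note that \(z_-\le|y|+(y-z)_+\). We obtain the claim with
\(Ce^{aR^2-ct}+2R^{-2}\) in place of \(C/(1+t)\). Now take
\(R^2=1+ct/(2a)\).
\end{proof}

\subsection{Entropy after a Bath Collision}

For a bounded function \(p\ge0\) of velocity, set
\begin{equation}\label{eq:moments}
 \rho=\int p\dd v,\qquad \rho_\nu=\int\nu p\dd v,\qquad
 m=\int\jv^{2+\gamma}p\dd v .
\end{equation}

\begin{lemma}\label{lem:gain}
At every \(x\),
\[
 \int\log(1+p/G)\,Kp\dd v\le\rho_\nu\log(1+\rho)+Cm .
\]
\end{lemma}

\begin{proof}
For fixed \(v\), let \(\mathbb E\) be the expectation under the probability
measure \(\nu^{-1}BM_\tau(v_*)\dd\sigma\dd v_*\). Its density is at most
\(C\langle v_*\rangle^\gamma M_\tau(v_*)\le C\). The left side of the claim is
\[
 \int\nu p\;\mathbb E\bigl[\log(G+p)(v')-\log G(v')\bigr]\dd v .
\]
Conservation of energy gives \(-\mathbb E\log G(v')\le C\jv^2\). Since
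\(\mathbb E\log s^2=-1\), Jensen's inequality and Lemma~\ref{lem:change} give
\[
 \mathbb E\log(G+p)(v')\le1+\log\mathbb E\bigl[s^2(G+p)(v')\bigr]
 \le C+\log(1+\rho). \qedhere
\]
\end{proof}

\section{Nonlinear Estimates and Relaxation to the Stationary State}
\label{sec:relax}

Let \(f\) be a regular solution on \([0,T]\) with truncation \(\chi\). No
constant below depends on its pointwise bounds or on \(\chi\). Write
\[
 w=f-F,\qquad p=w_+,\qquad n=w_-\le F .
\]
Then
\begin{equation}\label{eq:w}
 Dw=(1-\alpha)Lw+\alpha\Gamma-\alpha\mathcal E,\qquad
 \Gamma=Q_\chi(f,f)-Q_\chi(F,F),\quad \mathcal E=Q_{1-\chi}(F,F).
\end{equation}
The truncation error satisfies \(|\mathcal E|\le G\nu[G]\), because
\(Q^\pm(G,G)=G\nu[G]\). We set
\[
 \delta(t)=\int_0^t\nm{\mathcal E}2\dd s,\qquad N=\nm{w(0)}2+\delta(T).
\]
We measure concentration by the entropy of \(G+w\) relative to \(G\),
\[
 S(t)=\int G\,\Phi(w/G),\qquad \Phi(y)=(1+y)\log(1+y)-y .
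\]
Using \(G\) in place of \(F\) avoids any need to know the precise tails of
\(F\).

\subsection{Weighted \texorpdfstring{\(L^1\)}{L1} Estimates}

Although \(\Gamma\) is quadratic in \(w\), the following estimate is linear.
This is the cancellation used by Lions \cite{Lions}.

\begin{lemma}\label{lem:L1}
For almost every \(t\),
\begin{equation}\label{eq:L1diff}
 \frac{\dd}{\dd t}\nm w2+c\nm w{2+\gamma}\le C\|w\|_{L^1}+\nm{\mathcal E}2 .
\end{equation}
Consequently,
\begin{equation}\label{eq:N}
 \sup_{t\le T}\nm{w(t)}2+\int_0^T\nm w{2+\gamma}\dd t\le C_TN .
\end{equation}
\end{lemma}

\begin{proof}
Let \(\psi=\jv^2\operatorname{sgn}w\),
\(\Delta=\psi'+\psi_*'-\psi-\psi_*\) and \(g=\min\{f,F\}\). Then
\[
 ff_*-FF_*=pp_*-nn_*+wg_*+gw_* .
\]
Conservation of energy gives
\(|\psi'+\psi_*'|\le\jv^2+\langle v_*\rangle^2\). It follows that
\[
 pp_*\Delta\le0,\qquad nn_*\Delta\ge0,\qquad
 w\Delta\le2|w|\langle v_*\rangle^2 .
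\]
By \eqref{eq:weak}, symmetry and \(g\le G\), we have
\(\int\psi\Gamma\le C\nm w\gamma\). Multiply \eqref{eq:w} by \(\psi\) and use
\(\operatorname{sgn}(w)Lw\le L|w|\) and \eqref{eq:drift}. The inequality
\(\jv^\gamma\le\eta\jv^{2+\gamma}+C_\eta\), with \(\eta\) small, then gives
\eqref{eq:L1diff}. Gr\"onwall's lemma gives \eqref{eq:N}.
\end{proof}

\begin{remark}\label{rem:ws}
This proof applies with \(F\) replaced by any solution of \eqref{eq:B} lying
below some Gaussian on \([0,T]\), with constants depending on that Gaussian.
Apply it to the sequence in Definition~\ref{def:DL}. If the data agree, then
\(N\to0\), so the two solutions agree on \([0,T]\).
\end{remark}

\begin{lemma}[Truncation from above]\label{lem:trunc}
Let \(\Lambda\ge0\), \(b=\Lambda e^{C_0t}G\) and \(z=\min\{w,b\}\). Then
\(Dz\ge Lz-e\), where \(e\ge0\) and
\[
 \int_0^T\nm e2\dd t\le C_T\alpha(1+\Lambda)N+\delta(T).
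\]
\end{lemma}

\begin{proof}
Almost everywhere on \(\{w\ge b\}\), Proposition~\ref{prop:EP}(i) and
positivity of \(K\) give
\[
 Dz=C_0b\ge(1-\alpha)Lb\ge(1-\alpha)Lz .
\]
On \(\{w<b\}\) we have \(Dz=Dw\), \(Lw\ge Lz\) and \(f\le F+b\). Moreover
\(ff_*-FF_*\ge-nF_*-Fn_*\) for all pairs of velocities. Thus, on this set,
\[
 \Gamma\ge-2Q^+(n,F)-f\nu_\chi[w]-w\nu_\chi[F].
\]
We may therefore take
\[
 e=\alpha\Bigl(|Lz|+2Q^+(n,F)+(F+b)\,\nu[|w|]+|w|\,\nu[F]\Bigr)+|\mathcal E| .
\]
Since \(|z|\le|w|\), the bound follows from \eqref{eq:bilinear} and
\eqref{eq:N}.
\end{proof}

\begin{proposition}\label{prop:L1}
If \(\log\Lambda\ge2\), then
\[
 \nm{w(T)}2\le\frac C{1+T}\nm{w(0)}2+\frac C{\log\Lambda}S(0)
 +C_T\alpha\Lambda N+C\delta(T).
\]
\end{proposition}

\begin{proof}
Take \(z\) as in Lemma~\ref{lem:trunc}. Since \(w\) has zero mass,
\(\|w\|_{L^1}=2\|z_-\|_{L^1}\). For \(y\ge\Lambda\) we have
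\(\Phi(y)\ge\frac12y\log\Lambda\), so
\(\|(w(0)-z(0))_+\|_{L^1}\le2S(0)/\log\Lambda\). Lemma~\ref{lem:super}, with
\(h=w(0)\), gives for \(t\le T\)
\[
 \|w(t)\|_{L^1}\le\frac C{1+t}\nm{w(0)}2+\frac4{\log\Lambda}S(0)
 +C_T\alpha\Lambda N+2\delta(T).
\]
Insert this in the following consequence of \eqref{eq:L1diff}:
\[
 \nm{w(T)}2\le e^{-cT}\nm{w(0)}2
 +C\int_0^Te^{-c(T-t)}\|w(t)\|_{L^1}\dd t+\delta(T). \qedhere
\]
\end{proof}

\subsection{Dispersion of the Positive Part}

Define \(\rho,\rho_\nu,m\) by \eqref{eq:moments} with \(p=w_+\), and introduce
the \(4\times4\) matrix
\[
 A(t,x)=\int(1,v)\otimes(1,v)\,p\dd v .
\]
We use Serre's inequality \cite[Theorem~2.3]{Serre} in the following form.
Let \(\widetilde A\) be a bounded, compactly supported field of nonnegative
symmetric matrices on \(\mathbb R^4\), whose row divergence is a finite
measure. Then
\begin{equation}\label{eq:serre}
 \int_{\mathbb R^4}(\det\widetilde A)^{1/3}\dd t\dd x
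 \le C\|\Div\widetilde A\|_{\mathcal M}^{4/3}.
\end{equation}

\begin{lemma}\label{lem:CI}
We have \(\displaystyle\int_0^T\!\!\int_\T(\rho\det A)^{1/4}\dd x\dd t\le C_TN\).
\end{lemma}

\begin{proof}
Lemma~\ref{lem:trunc} with \(\Lambda=0\) gives \((Dn)_+\le|Ln|+e\). Also
\[
 \int_0^T\!\!\int\jv^2Dn\dd t=\nm{n(T)}2-\nm{n(0)}2\ge-N .
\]
Since \(|Dn|=2(Dn)_+-Dn\), we obtain \(\int_0^T\nm{Dn}2\dd t\le C_TN\).

Now \(p=w+n\), and \(\Gamma\) and \(\mathcal E\) carry no mass or momentum.
Therefore
\[
 \Div_{t,x}A=\int(1,v)\bigl((1-\alpha)Lw+Dn\bigr)\dd v ,
\]
and this has \(L^1\) norm at most \(C_TN\). Extend \(A\) periodically in
\(x\), and set \(\widetilde A=\one_{[0,T]}(t)\zeta(x)A\), where
\(0\le\zeta\in C_c^\infty(\R)\) equals one on the unit cube. This field is
bounded because \(f\) is regular. The terms in \(\Div\widetilde A\) coming
from the two cutoffs have mass at most \(C_T\sup_t\nm w2\le C_TN\). By
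\eqref{eq:serre},
\[
 \int_0^T\!\!\int_\T(\det A)^{1/3}\dd x\dd t\le C_TN^{4/3}.
\]
H\"older's inequality and \(\int_\T\rho\dd x\le1\) finish the proof.
\end{proof}

The next lemma says that a large density with a small determinant forces
concentration in velocity. What matters is that the coefficient \(2/3\) is
less than one.

\begin{lemma}\label{lem:twothirds}
For almost every \((t,x)\),
\[
 \rho_\nu\log(1+\rho)\le\frac23\int\nu p\log(1+p/G)\dd v
 +\frac43(\rho\det A)^{1/4}+Cm .
\]
\end{lemma}

\begin{proof}
Assume \(\rho>0\). Let \(\bar v\) and \(\Sigma\) be the mean and covariance of
\(p/\rho\). Then \(\Sigma\) is positive definite and
\(\det A=\rho^4\det\Sigma\). With \(y=\Sigma^{-1/2}(v-\bar v)\), the function
\[
 \pi^{-2}(\det\Sigma)^{-1/2}(1+|y|^2)^{-2}
\]
is a probability density in \(v\). The entropy of \(\nu p/\rho_\nu\) relative
to it is nonnegative. Since \(c\rho\le\rho_\nu\le Cm\) and
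\(\nu\log\nu\le C\jv^{2+\gamma}\), this gives
\[
 \int\nu p\log p\dd v\ge\rho_\nu\log\rho-\frac{\rho_\nu}2\log\det\Sigma
 -2\int\nu p\log(1+|y|^2)\dd v-Cm .
\]
We apply the inequality \(\nu\log J\le\nu\log\nu+J\) twice. With
\(J=1+|y|^2\), it bounds the last integral by \(Cm+4\rho\). With
\(J=(\rho\det\Sigma)^{1/4}\), it gives
\[
 \frac{\rho_\nu}4\log(\rho\det\Sigma)\le Cm+\rho J=Cm+(\rho\det A)^{1/4}.
\]
Together these yield
\[
 \frac32\rho_\nu\log\rho\le\int\nu p\log p\dd v+2(\rho\det A)^{1/4}+Cm .
\]
As \(\log p\le\log(1+p/G)+C\), the claim follows when \(\rho\ge1\). When
\(\rho<1\), its left side is at most \(Cm\).
\end{proof}

\subsection{Decay of the Entropy}

Put \(u=G+w\), so that \(u\ge\max\{f,G/2\}\), and let
\[
 \mathcal D=\frac14\int_\T\iiint\chi B\,(u'u_*'-uu_*)\log\frac{u'u_*'}{uu_*}
 \dd\sigma\dd v_*\dd v\dd x\ge0 .
\]

\begin{proposition}\label{prop:S}
There is \(\alpha_2\in(0,\alpha_1]\), depending only on \(\gamma,\tau_\pm\),
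such that, for \(\alpha\le\alpha_2\) and \(t\le T\),
\[
 S(t)\le e^{-ct}S(0)+C_TN,\qquad
 \alpha\int_0^T\mathcal D\dd t\le S(0)+C_TN .
\]
\end{proposition}

\begin{proof}
Let \(\ell=\log(u/G)\). Then
\[
 \ell_+=\log(1+p/G),\qquad \ell_-\le\log2,\qquad G|\ell|\le2|w| .
\]
Since \(f\) is bounded, \(\ell/\jv^2\) is bounded. Hence
\(S'=\int\ell\,Dw\), and all integrals below converge absolutely. Write
\(X=\int\nu p\,\ell_+\).

For the reservoir term,
\(\ell Lw\le\ell_+Kp+\ell_-Kn-\nu p\,\ell_+\). Lemmas~\ref{lem:gain}
and~\ref{lem:twothirds} give
\begin{equation}\label{eq:bathS}
 \int\ell Lw\le-\frac13X+\frac43\int_\T(\rho\det A)^{1/4}\dd x
 +C\nm w{2+\gamma}.
\end{equation}

For the self collisions, put \(E=G-F\), so that \(0\le E\le G\). Since
\(Q_\chi(G,G)=0\),
\[
 \Gamma=Q_\chi(u,u)-2Q_\chi^+(w,E)+w\,\nu_\chi[E]+E\,\nu_\chi[w].
\]
The first term contributes \(-\mathcal D\) to \(\int\ell\,\Gamma\), because
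\(\log G\) is a collision invariant. For the second and third terms, use
\(n\le G\) to obtain
\[
 -\ell\,Q_\chi^+(w,E)\le\ell_+Q^+(G,G)+Q^+(p,G)\le p\,\nu[G]+Q^+(p,G),
\]
\[
 \ell w\,\nu_\chi[E]\le C\nu(p\,\ell_++n).
\]
For the fourth,
\(\ell E\,\nu_\chi[w]\le C\rho_\nu\,\nu G\ell_++G\nu[n]\). Now \(\ell_+\) is
an increasing function of \(p/G\). Chebyshev's association inequality for the
measure \(\nu G\dd v\) therefore gives
\[
 \rho_\nu\int\nu G\ell_+\dd v\le\int\nu G\dd v\int\nu p\,\ell_+\dd v .
\]
Finally \(|\ell\mathcal E|\le2|w|\nu[G]\). Altogether,
\begin{equation}\label{eq:selfS}
 \int\ell\,(\Gamma-\mathcal E)\le-\mathcal D+CX+C\nm w\gamma .
\end{equation}

Choose \(\alpha_2\) so that \(C\alpha_2\le1/12\) for this constant \(C\), and
recall that \(1-\alpha\ge1/2\). The inequality \(\Phi(y)\le y\log(1+y)\) shows
that \(S\le CX+\|w\|_{L^1}\). Thus \eqref{eq:bathS} and \eqref{eq:selfS} give
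\[
 S'+cS+\alpha\mathcal D\le C\int_\T(\rho\det A)^{1/4}\dd x+C\nm w{2+\gamma}.
\]
By Lemma~\ref{lem:CI} and \eqref{eq:N}, the right side has integral at most
\(C_TN\) over \([0,T]\).
\end{proof}

\subsection{Contraction}

\begin{proof}[Proof of Theorem~\ref{thm:relax}]
Let \(\mathcal N=\nm w2+\eta S\). Propositions~\ref{prop:L1} and~\ref{prop:S}
give
\[
 \mathcal N(T)\le\Bigl(\frac C{1+T}+C_T\eta+C_T\alpha\Lambda\Bigr)N
 +\Bigl(\eta e^{-cT}+\frac C{\log\Lambda}\Bigr)S(0)+C\delta(T).
\]
We choose four constants in turn. First take \(T\) with \(C/(1+T)\le1/6\) and
\(e^{-cT}\le1/4\). Next take \(\eta=1/(6C_T)\). Then take \(\Lambda\) with
\(\log\Lambda\ge\max\{2,4C/\eta\}\). Finally take
\(\alpha_0\in(0,\alpha_2]\) with \(C_T\alpha_0\Lambda\le1/6\). All four depend
only on \(\gamma,\tau_\pm\). For \(\alpha\le\alpha_0\),
\[
 \mathcal N(T)\le\tfrac12\mathcal N(0)+C\delta(T).
\]
For \(t\le T\), \eqref{eq:N} and Proposition~\ref{prop:S} give
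\(\mathcal N(t)\le C(\mathcal N(0)+\delta(t))\). Both estimates can be
restarted at any time. Hence a regular solution on an interval of any length
satisfies
\begin{equation}\label{eq:iter}
 \mathcal N(t)\le C2^{-t/T}\mathcal N(0)+C\delta(t).
\end{equation}

We next compare \(S\) with \(H(f\,|\,F)=\int F\Phi(w/F)\). For fixed \(w\),
\[
 \partial_y\bigl[y\,\Phi(w/y)\bigr]=\log(1+w/y)-w/y\le0,
\]
so \(S\le H(f\,|\,F)\). Where \(w\ge0\), the same formula gives
\[
 F\Phi(w/F)-G\Phi(w/G)\le w\log(G/F)\le C\jv^2w,
\]
by the Gaussian lower bound on \(F\). Where \(w<0\), we have
\(F\Phi(w/F)\le|w|\). Thus \(\mathcal N\) is comparable to
\(\nm w2+H(f\,|\,F)\).

Apply \eqref{eq:iter} to the sequence \(f^k\) in Definition~\ref{def:DL}. For
fixed \(t\), the error \(\delta(t)\) tends to zero by dominated convergence.
The initial relative entropies converge, since \(|\log F|\le C\jv^2\). The
norm and the relative entropy at time \(t\) are weakly lower semicontinuous
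in \(L^1\). This proves \eqref{eq:main} with \(\lambda=(\log2)/T\), and hence
the uniqueness of the stationary state. Existence is proved in
Appendix~\ref{app}.
\end{proof}

\section{An Unstable Stationary State}\label{sec:unstable}

In this section \(\gamma=0\). Functions depend on one space variable
\(x=x_1\in\mathbb T=\mathbb R/\mathbb Z\) and are even in \(v_2\) and in
\(v_3\). Let \(\theta\) be smooth and positive, with \(\int\theta^{-1}\dd x=1\).
For \(\kappa,\eps>0\), put
\[
 \alpha=\frac1{1+2\kappa\eps},\qquad \tau=(\alpha\eps)^2\theta .
\]
In the variables \(\alpha\eps t\) and \(v/(\alpha\eps)\), with the density
normalised to unit mass, \eqref{eq:B} becomes
\begin{equation}\label{eq:scaled}
 \partial_tf+v_1\partial_xf=2\kappa Lf+\eps^{-1}Q(f,f),
\end{equation}
where now \(K=Q^+(\cdot,M_\theta)\) and \(L=K-1\). It suffices to prove
Theorem~\ref{thm:unstable} for \eqref{eq:scaled}. We first choose \(\theta\)
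and \(\kappa\), and then take \(\eps\) small. Constants may depend on
\(\theta\) and \(\kappa\), but not on \(\eps\) unless indicated.

From now on \(\rho=1/\theta\) and \(\mu=\rho M_\theta\). Define
\[
 \Pi h=(r,j,q)=\int\bigl(1,v_1,\tfrac13|v|^2\bigr)h\dd v,\qquad
 \PP h=M_\theta\Bigl[r+\frac{jv_1}\theta
 +(q-\theta r)\frac{|v|^2-3\theta}{2\theta^2}\Bigr].
\]
Then \(h^\perp=h-\PP h\) satisfies \(\Pi h^\perp=0\). Averaging \(v'\) and
\(|v'|^2\) over \(\sigma\) gives
\begin{equation}\label{eq:bathmom}
 2\Pi Lh=-(0,\,j,\,q-\theta r).
\end{equation}
Consequently
\begin{equation}\label{eq:mom}
 \Pi(-v_1\partial_xh+2\kappa Lh)=\cA\Pi h-\partial_x\Pi(v_1h^\perp),
\end{equation}
where the first component of \(\Pi(v_1h^\perp)\) vanishes and
\[
 \cA(r,j,q)=\bigl(-\partial_xj,\ -\partial_xq-\kappa j,\
 -\tfrac53\partial_x(\theta j)-\kappa(q-\theta r)\bigr).
\]
Eigenvectors of \(\cA\) are understood as distributional solutions in
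\(L^2(\mathbb T;\mathbb C^3)\).

\subsection{The Acoustic System}

\begin{lemma}\label{lem:acoustic}
\textup{(i)} For smooth \(g_1,g_2\), the equation
\(\cA U=(0,\partial_xg_1,\partial_xg_2)\) has exactly one solution with
\(\int r\dd x=0\), and this solution is smooth.

\textup{(ii)} The eigenvalues of \(\cA\) in \(\{\re\lambda>0\}\) are isolated.
Their eigenspaces have dimension at most two, and their eigenvectors satisfy
\(\int r\dd x=0\).

\textup{(iii)} For suitable \(\theta\) and \(\kappa\), there is a nonreal
eigenvalue \(\lambda_*\) with \(\re\lambda_*>0\).
\end{lemma}

\begin{proof}
In this proof, primes denote derivatives in \(x\).

(i) The first equation makes \(j\) constant. The second gives \(j=0\) and
\(q=q_0-g_1\) with \(q_0\) constant. The third determines \(r\), and
\(\int r\dd x=0\) determines \(q_0\).

(ii) For \(\lambda\ne0\), the eigenvalue problem is \(r=-j'/\lambda\) together
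with
\[
 q'=-(\lambda+\kappa)j,\qquad
 \Bigl(\frac53+\frac\kappa\lambda\Bigr)\theta j'
 =-(\lambda+\kappa)q-\frac53\theta'j .
\]
This is a \(2\times2\) periodic system, analytic in \(\lambda\) on the right
half-plane. The eigenvalues are the zeros of an analytic determinant. In
terms of \(\xi=\theta j\), the system is
\begin{equation}\label{eq:xi}
 (\lambda+\kappa)^2\rho\xi
 =\Bigl[\frac53\xi'+\frac\kappa\lambda\bigl(\xi'+\xi(\log\rho)'\bigr)\Bigr]'.
\end{equation}
Multiplying by \(\bar\xi\) and integrating excludes large real \(\lambda\).
So the determinant does not vanish identically.

(iii) Take \(\rho\) even. A solution of \eqref{eq:xi} with
\(\xi(0)=\xi(1/2)=0\) is odd about both points, and is therefore periodic.
Until the end of the proof, integrals are over \((0,1/2)\). Let
\((\omega^2,\xi)\) be the first Dirichlet eigenpair of
\(-\frac53\xi''=\omega^2\rho\xi\) on this interval, with \(\xi'(0)=1\). It
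solves \eqref{eq:xi} for \(\kappa=0\) and \(\lambda=i\omega\). A Dirichlet
eigenvalue is a simple zero of the shooting function \(\xi(1/2)\). The
implicit function theorem thus gives an analytic branch \(\lambda(\kappa)\).
Differentiate \eqref{eq:xi} at \(\kappa=0\), multiply by \(\xi\), and
integrate. The result is
\[
 2\omega^2\Bigl(\frac{\dd\lambda}{\dd\kappa}(0)+1\Bigr)\int\rho\xi^2
 =\int\xi'^2+\int\xi\xi'(\log\rho)' .
\]
Since \(\omega^2\int\rho\xi^2=\frac53\int\xi'^2\),
\begin{equation}\label{eq:rayleigh}
 \frac{\dd\lambda}{\dd\kappa}(0)
 =\frac3{10}\left(\frac{\int\xi\xi'(\log\rho)'}{\int\xi'^2}-\frac73\right).
\end{equation}
This is unchanged when \(\rho\) is multiplied by a constant, so we may
normalise \(\rho\) afterwards.

Take \(\rho=\rho_0+\delta\), where \(\rho_0\ge0\) is smooth, even, nonzero and
vanishes near \(0\). As \(\delta\downarrow0\), the Rayleigh quotient keeps
\(\omega\) bounded, so \(\xi\) is bounded in \(C^2\). In particular
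\(\xi'\ge1/2\) on a fixed interval on which \(\rho=\delta\). Integrating by
parts,
\[
 \int\xi\xi'(\log\rho)'
 =-\int\xi'^2\log\rho+\frac35\omega^2\int\xi^2\rho\log\rho
 \ge c\log\frac1\delta-C .
\]
Fix \(\delta\) so that \eqref{eq:rayleigh} is positive, and then take
\(\kappa>0\) small.
\end{proof}

We keep these \(\theta\) and \(\kappa\). Let \(\mathbb D\) be a closed disc
centred at \(\lambda_*\), contained in \(\{\re\lambda>0\}\setminus\mathbb R\),
which contains no other eigenvalue of \(\cA\).

\subsection{A Weight for Large Temperature Ratios}

The collision operator is coercive with weight \(\mu^{-1}\), but transport of
this weight produces a factor \(|v|^3\). We therefore make the weight nearly
independent of \(x\) at large velocities. Fix \(0<b<1/(4\max\theta)\) and put
\[
 \Omega=e^{b|v|^2},\qquad \mm=\mu+\eps^2\Omega^{-2},\qquad
 (g,h)_x=\int\frac{g\bar h}{\mm}\dd v,\qquad
 (g,h)_\eps=\int_{\mathbb T}(g,h)_x\dd x .
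\]
The corresponding norms are \(|h|_x\) and \(\|h\|_\eps\). Let \(\XX\) be the
space with norm \(\|h\|_\XX=\|\Omega h\|_{L^2}\), and let \(\XX_0\) be its
subspace of zero total mass. Since \(\mu\le Ce^{-c|v|^2}\Omega^{-2}\),
\begin{equation}\label{eq:norms}
 c\|h\|_\XX\le\|h\|_\eps\le\eps^{-1}\|h\|_\XX .
\end{equation}
Also \(|\Pi h|\le C|h|_x\) and \(|\PP h|_x\le C|\Pi h|\). Write
\[
 \cL h=Q(\mu,h)+Q(h,\mu)=\rho\Bigl(2Kh-h-M_\theta\int h\dd v\Bigr).
\]

\begin{lemma}\label{lem:weight}
For small \(\eps\), uniformly in \(x\),
\begin{align}
 |Q^\pm(g,h)|_x&\le C|g|_x|h|_x,\label{eq:alg}\\
 \Bigl|(g,\PP h)_x-\int g\,\overline{\PP h}\,\mu^{-1}\dd v\Bigr|
 &\le C\eps|g|_x|h|_x,\label{eq:orth}\\
 \re(\cL h^\perp,h^\perp)_x&\le-c|h^\perp|_x^2 .\label{eq:gap}
\end{align}
Estimate \eqref{eq:alg} also holds for the norm \(\|\Omega h\|_{L^2_v}\).
Moreover,
\begin{equation}\label{eq:young}
 \|\Omega Q^+(g,h)\|_{L^\infty_v}\le C\|\Omega g\|_{L^2_v}\|\Omega h\|_{L^2_v}.
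\end{equation}
\end{lemma}

\begin{proof}
We have \(Q^+(\mu,\mu)=\rho\mu\), \(\mu\le C\Omega^{-2}\) and
\(Q^+(\Omega^{-2},\Omega^{-2})\le C\Omega^{-2}\). Hence
\(Q^+(\mm,\mm)\le C\mm\). By the Cauchy--Schwarz inequality,
\[
 |Q^+(g,h)|^2\le Q^+(\mm,\mm)\,Q^+(|g|^2/\mm,|h|^2/\mm).
\]
Divide by \(\mm\) and integrate to get \eqref{eq:alg} for the gain. The loss
is bounded using \(|\int h\dd v|\le C|h|_x\). The same proof works with
\(\Omega^{-2}\) in place of \(\mm\).

For \eqref{eq:orth}, write \(\PP h=\mu\psi\), where
\(|\psi|\le C\jv^2|h|_x\), and use
\[
 1-\mu/\mm=\eps^2\Omega^{-2}/\mm\le\eps\,\Omega^{-1}\mm^{-1/2}.
\]

In \(L^2(\mu^{-1})\), the operator \(\PP\) is the orthogonal projection onto
the kernel of \(\cL\). The classical spectral gap \cite[Chapter~7]{CIP} gives
\(\cL-\PP\le-c\) there, uniformly in \(x\) by scaling. For \eqref{eq:gap} it is
thus enough to show that
\[
 \mm^{-1/2}(\cL-\PP)\mm^{1/2}\longrightarrow\mu^{-1/2}(\cL-\PP)\mu^{1/2}
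\]
in operator norm on \(L^2_v\), uniformly in \(x\). The terms of finite rank
converge by dominated convergence. For \(K\), note that
\[
 \bigl(\mm(u)/\mm(v)\bigr)^{1/2}
 \le e^{(|v|^2-|u|^2)/(4\theta)}+e^{b(|v|^2-|u|^2)} .
\]
Proposition~\ref{prop:EP}(iv) applies to both exponents; for the first,
rescale the temperature \(\theta(x)\) to one. By Schur's test, the part of the
conjugated kernel with \(|v|>R\) or \(|u|>R\) has norm at most \(CR^{-1/2}\),
for all \(\eps\ge0\). On the remaining ball \(\mm/\mu\to1\) uniformly. This
proves the convergence.

Estimate \eqref{eq:young} is a Young inequality of the kind in \cite{ACG}. To
prove it, use \(\Omega\le\Omega'\Omega_*'\) and apply the Cauchy--Schwarz
inequality with the weights \((s/s_*)^{3/2}\) and \((s_*/s)^{3/2}\). Then use
Lemma~\ref{lem:change} and \(\int_0^1s^{-1/2}(1-s^2)^{-3/4}\dd s<\infty\).
\end{proof}

\subsection{Resolvent Estimates}

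Let \(F_\eps\) be any family of real functions with
\begin{equation}\label{eq:background}
 \sup_x|F_\eps-\mu|_x\le C\eps ,
\end{equation}
and consider, on the domain \(\{h\in\XX:v_1\partial_xh\in\XX\}\),
\[
 \cT h=-v_1\partial_xh+2\kappa Lh
 +\eps^{-1}\bigl(Q(F_\eps,h)+Q(h,F_\eps)\bigr).
\]
This is a bounded perturbation of free transport on \(\XX\), with range in
\(\XX_0\). The moments \(\Pi\cT h\) are given by the right side of
\eqref{eq:mom}.

\begin{lemma}[Energy estimate]\label{lem:energy}
For small \(\eps\), with \((r,j,q)=\Pi h\),
\[
 \re(\cT h,h)_\eps\le-\frac c\eps\|h^\perp\|_\eps^2-c\|q-\theta r\|_{L^2}^2
 +C\|j\|_{L^2}\|h\|_\eps+C\eps\|h\|_\eps^2 .
\]
\end{lemma}

\begin{proof}
Call a term admissible if it is bounded by
\[
 C\|h\|_\eps\|h^\perp\|_\eps+C|\log\eps|^{3/2}\|h^\perp\|_\eps^2
 +C\eps\|h\|_\eps^2 .
\]
Transport contributes \(-\frac12(Vh,h)_\eps\), where
\(V=v_1\partial_x\mu/\mm\). We have
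\[
 |V|\le C\jv^3\min\{1,\eps^{-2}e^{-c|v|^2}\}\le C|\log\eps|^{3/2},
\]
and \(\|V\PP h\|_\eps\le C\|h\|_\eps\). So the terms containing \(h^\perp\)
are admissible. Since \(V\) is odd in \(v_1\),
\(|(V\PP h,\PP h)_\eps|\le C\|j\|_{L^2}\|h\|_\eps\).

By \eqref{eq:alg}, \eqref{eq:orth} and \eqref{eq:bathmom}, the reservoir
contributes admissible terms and
\[
 2\kappa\re\iint Lh\,\overline{\PP h}\,\mu^{-1}\dd v\dd x
 =-\kappa\int\Bigl(|j|^2+\frac3{2\theta}|q-\theta r|^2\Bigr)\dd x .
\]
The self-collision term is \(\eps^{-1}\cL h^\perp+g\), where
\(\|g\|_\eps\le C\|h\|_\eps\) by \eqref{eq:background}. Both summands are
annihilated by \(\Pi\). By \eqref{eq:orth} and \eqref{eq:gap}, they contribute
at most \(-c\eps^{-1}\|h^\perp\|_\eps^2\) and admissible terms. Young's
inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem:below}
Let \(Z\subset\{\re\lambda\ge0\}\) be compact. Let \(E\) be a closed subspace
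of \(L^2(\mathbb T;\mathbb C^3)\) containing no eigenvector of \(\cA\) with
eigenvalue in \(Z\). Then, for small \(\eps\),
\[
 \|h\|_\eps\le C\|(\lambda-\cT)h\|_\eps
 \qquad\text{whenever }\lambda\in Z\text{ and }\Pi h\in E .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence \(\eps\to0\) along which \(\|h\|_\eps=1\),
\(\Pi h\in E\), \(\lambda\to\lambda_0\in Z\) and
\(\|(\lambda-\cT)h\|_\eps\to0\). Lemma~\ref{lem:energy} gives
\begin{equation}\label{eq:seq}
 \eps^{-1}\|h^\perp\|_\eps^2+\|q-\theta r\|_{L^2}^2\le C\|j\|_{L^2}+o(1).
\end{equation}
In particular \(\Pi(v_1h^\perp)\to0\) in \(L^2\). By \eqref{eq:mom}, a weak
limit \(U\in E\) of \(\Pi h\) satisfies \(\cA U=\lambda_0U\), so \(U=0\). The
first two components of \eqref{eq:mom} show that \(j\) and
\(q+\int v_1^2h^\perp\dd v\) are bounded in \(H^1(\mathbb T)\). Hence \(j\) and
\(q\) tend to zero strongly in \(L^2\). By \eqref{eq:seq}, so does \(r\). This
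contradicts \(\|h\|_\eps=1\).
\end{proof}

Let \(\XX^k\) be the space of functions whose first \(k\) derivatives in
\(x\) also belong to \(\XX\).

\begin{corollary}\label{cor:res}
For small \(\eps\) and \(\lambda\in\{0\}\cup\partial\mathbb D\), the operator
\(\lambda-\cT\) is invertible on \(\XX_0\), with inverse bounded by \(C\) for
\(\|\cdot\|_\eps\). If \(\sup_x\|\Omega\,\partial_x^iF_\eps\|_{L^2_v}\le C\) for
\(i\le k\), the inverse has norm at most \(C\eps^{-1-2k}\) on
\(\XX^k\cap\XX_0\).
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:energy}, there is \(\lambda_1>0\), independent of \(\eps\),
such that \(\|h\|_\eps\le\|(\lambda-\cT)h\|_\eps\) for real
\(\lambda\ge\lambda_1\). We may assume that \(\lambda_1\) is not an eigenvalue
of \(\cA\). Join \(0\) and \(\partial\mathbb D\) to \(\lambda_1\) by paths in
\(\{0\}\cup\{\re\lambda>0\}\) which avoid the countably many nonzero
eigenvalues. Apply Lemma~\ref{lem:below} to the union \(Z\) of these paths and
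\(\partial\mathbb D\), with \(E=\{\int r\dd x=0\}\).
Lemma~\ref{lem:acoustic}(i) allows the point \(0\).

Thus \(\lambda-\cT\) is uniformly bounded below on \(\XX_0\), for \(\lambda\)
in the connected set \(Z\cup[\lambda_1,\infty)\). Invertibility is then an open
and closed property on this set, and it holds for very large \(\lambda\).
This proves the first claim, and \eqref{eq:norms} gives the case \(k=0\).
Difference quotients in \(x\) have zero mass, and their commutators with
\(\cT\) are of size \(C/\eps\) by \eqref{eq:alg}. Each derivative therefore
costs a further factor \(C\eps^{-2}\).
\end{proof}

\subsection{Construction of the Stationary State}

\begin{proposition}\label{prop:steady}
For small \(\eps\), equation \eqref{eq:scaled} has a stationary probability
density \(F\) which satisfies \eqref{eq:background}, is bounded in \(\XX^2\)
uniformly in \(\eps\), and obeys
\(c_\eps e^{-C_\eps|v|^2}\le F\le C_\eps\Omega^{-1}\).
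\end{proposition}

\begin{proof}
Consider the products of \(\mu\) with polynomials in \(v\) whose coefficients
are smooth in \(x\). This class is preserved by \(v_1\partial_x\). It is also
preserved by \(Q\) and \(L\), because the average over \(\sigma\) of a
polynomial in \((v',v_*')\) is a polynomial in \((v,v_*)\) of no higher
degree. Thus \(\cL\) does not raise the degree. Being injective on
\(\ker\Pi\), it is invertible on \(\ker\Pi\) within this class.

Put \(F_0=\mu\). We solve successively
\[
 \cL F_{i+1}=v_1\partial_xF_i-2\kappa LF_i-\sum_{l=1}^iQ(F_l,F_{i+1-l}),
 \qquad i\ge0 .
\]
By \eqref{eq:mom}, this determines \(F_{i+1}^\perp\) provided that
\(\cA\Pi F_i=\partial_x\Pi(v_1F_i^\perp)\). For \(i=0\) the condition holds
because \(\Pi\mu=(\rho,0,1)\). For \(i\ge1\), Lemma~\ref{lem:acoustic}(i)
provides \(\Pi F_i\) satisfying it, with \(F_i\) of zero total mass.

The sum \(F^{\rm app}=\sum_{i=0}^{12}\eps^iF_i\) satisfies
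\eqref{eq:background}. Its residual
\[
 g=-v_1\partial_xF^{\rm app}+2\kappa LF^{\rm app}
 +\eps^{-1}Q(F^{\rm app},F^{\rm app})
\]
has zero mass and norm \(O(\eps^{12})\) in \(\XX^2\). Take
\(F_\eps=F^{\rm app}\) in \(\cT\). Then \(F=F^{\rm app}+h\) is stationary if
\[
 h=-\cT^{-1}\bigl(g+\eps^{-1}Q(h,h)\bigr).
\]
On \(\XX^2\cap\XX_0\) the inverse has norm at most \(C\eps^{-5}\), and \(Q\) is
a bounded bilinear map. The right side is therefore a contraction on a ball
of real functions of radius \(C\eps^7\). Its fixed point gives a solution
\(F\) of unit mass, bounded in \(\XX^2\) and satisfying \eqref{eq:background}.

In particular \(\rho_F=\int F\dd v\ge c\). The equation reads
\begin{equation}\label{eq:steady}
 v_1\partial_xF+(2\kappa+\rho_F/\eps)F=2\kappa KF+\eps^{-1}Q^+(F,F).
\end{equation}
By \eqref{eq:young}, the right side is bounded by \(C_\eps\Omega^{-1}\).
Integration along characteristics gives \(|F|\le C_\eps\Omega^{-1}\).

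It remains to show that \(n=F_-\) vanishes. We have \(KF\ge-Kn\) and
\[
 Q^+(F,F)\ge-2Q^+(n,F_+)\ge-2\rho Kn-2Q^+(n,|F-\mu|).
\]
Multiply \eqref{eq:steady} by \(-\eps n\Omega^2\) and integrate. Transport
drops out, leaving
\[
 \|n\|_\XX^2\le C\|n\|_\XX\|\one_{\{F<0\}}Kn\|_\XX+C\eps\|n\|_\XX^2 .
\]
For each \(x\), the set \(\{|v|\le R:F<0\}\) has measure at most
\(C_R\eps^2\), by \eqref{eq:background}. Use \eqref{eq:young} on this set, and
Proposition~\ref{prop:EP}(iv) with Schur's test on \(\{|v|>R\}\). This gives
\[
 \|\one_{\{F<0\}}Kn\|_\XX\le(CR^{-1/2}+C_R\eps)\|n\|_\XX .
\]
Taking \(R\) large and then \(\eps\) small forces \(n=0\). The Gaussian lower
bound follows from \cite[Lemma~5.3]{EP}, recalled after
Proposition~\ref{prop:EP}.
\end{proof}

\subsection{The Growing Mode}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Now take \(F_\eps=F\) in \(\cT\). By Corollary~\ref{cor:res}, the Riesz
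projection
\[
 \mathcal R_\eps=\frac1{2\pi i}\oint_{\partial\mathbb D}(\lambda-\cT)^{-1}\dd\lambda
\]
is defined on \(\XX_0\). Let \(U_*\) be an eigenvector of \(\cA\) for
\(\lambda_*\), and let \(g=\PP g\in\XX_0\) have moments \(U_*\). For
\(\lambda\in\partial\mathbb D\), the function \(h=(\lambda-\cT)^{-1}g\)
satisfies \(\|h\|_\eps\le C\). Lemma~\ref{lem:energy} then gives
\(\|h^\perp\|_\eps^2\le C\eps\). By \eqref{eq:mom}, every weak limit \(U\) of
\(\Pi h\) solves \((\lambda-\cA)U=U_*\). Since \(\lambda\) is not an
eigenvalue, \(U=U_*/(\lambda-\lambda_*)\). Dominated convergence gives
\(\Pi\mathcal R_\eps g\rightharpoonup U_*\). Hence \(\mathcal R_\eps\ne0\) for
small \(\eps\).

Apply Lemma~\ref{lem:below} with \(Z=\mathbb D\) and with \(E\) the orthogonal
complement of the eigenspace of \(\lambda_*\). For every
\(\lambda\in\mathbb D\), the operator \(\lambda-\cT\) is bounded below on a
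closed subspace of finite codimension, so it is semi-Fredholm. Its index is
zero, as on \(\partial\mathbb D\). By Fredholm theory
\cite[Chapter~IV, Section~5]{Kato}, the spectrum in \(\mathbb D\) consists of
finitely many eigenvalues of finite multiplicity. Thus \(\mathcal R_\eps\) has
finite rank. It maps the dense subspace \(\XX^1\cap\XX_0\) into \(\XX^1\), by
Corollary~\ref{cor:res}, so its whole range lies in \(\XX^1\).

Fix such an \(\eps\). We have found \(\lambda\in\mathbb D\) and a nonzero
\(\phi\in\XX^1\cap\XX_0\) with
\[
 (\lambda+v_1\partial_x+2\kappa+\rho_F/\eps)\phi
 =2\kappa K\phi+\eps^{-1}\Bigl(2Q^+(F,\phi)-F\int\phi\dd v\Bigr).
\]
As for \(F\), estimate \eqref{eq:young} gives
\(|\phi|\le C_\eps\Omega^{-1}\). Put \(W=\Omega^{1/2}\). We may assume that
\(\re\phi\ne0\).

At positive times \(t\) with \(t\operatorname{Im}\lambda\in2\pi\mathbb Z\), the
linearised flow multiplies \(\re\phi\) by \(e^{t\re\lambda}\). We can therefore
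fix \(t\) so that \(h=\re\phi\) satisfies
\begin{equation}\label{eq:lingrowth}
 \|e^{t\cT}h\|_{L^1}>A\bigl(\|h\|_{L^1(W)}+\|h\|_{L^\infty(W)}\bigr).
\end{equation}
For \(\gamma=0\), conservation of energy makes \(Q\) a bounded bilinear map on
\(L^\infty(W)\). Hence the linearised flow at time \(t\) is continuous on that
space. So \eqref{eq:lingrowth} also holds, for large \(R\), with
\[
 h=\one_{\{|v|\le R\}}\re\phi+F\int\one_{\{|v|>R\}}\re\phi .
\]
This function has zero mass and \(h/F\) is bounded. For small \(\delta'>0\),
the datum \(F+\delta'h\) is thus a probability density with
\(H(F+\delta'h\,|\,F)=O(\delta'^2)\). Picard iteration along characteristics
and Gr\"onwall's lemma give a solution on \([0,t]\) with
\[
 f(t)=F+\delta'e^{t\cT}h+O(\delta'^2)\quad\text{in }L^\infty(W).
\]
It is nonnegative: the collision frequency is bounded, so the iteration
preserves positivity once a large multiple of \(f\) is added to both sides.
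Taking \(\delta'\) small proves \eqref{eq:growth}.
\end{proof}

\appendix

\section{Construction of Global Solutions}\label{app}

We adapt the argument of DiPerna and Lions \cite{DL}. The moment of order
\(2+\gamma\) supplied by the reservoir replaces their growth condition on the
kernel. Let \(\alpha\le\alpha_0\).

\paragraph{Approximate solutions.}
For large \(k\), let \(f^k(0)\) be
\(\min\{f_{\rm in},k\}\one_{\{|v|\le k\}}\), normalised to unit mass. These
data converge as required in Definition~\ref{def:DL}. Take
\[
 \chi_k=\one_{\{|v|^2+|v_*|^2\le k\}}\Bigl(1+\frac1k\int f^k\dd v\Bigr)^{-1}.
\]
With this choice, the self-collision term is a Lipschitz function of \(f^k\)
on the nonnegative cone of \(L^1(W)\), and its loss frequency is at most some
\(C_k\). Its gain is supported in \(\{|v|^2\le k\}\) and is bounded by
\(C_k\|f^k\|_{L^\infty}\). For the last bound, use Lemma~\ref{lem:change} and
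the fact that \(s^2\ge1/2\) or \(s_*^2\ge1/2\) in every collision.

The construction of \(P_t\) and its \(L^\infty(W)\) bound are unaffected when
\(L\) is replaced by \((1-\alpha)L\). Add \(C_kf^k\) to both sides of the
equation and iterate Duhamel's formula for this semigroup. We obtain a global
nonnegative solution of unit mass, bounded in \(L^\infty(W)\) on bounded time
intervals. It is regular. Since the mass is one, \(\chi_k\to1\) almost
everywhere along a subsequence.

\paragraph{Compactness.}
Fix \(T\); a diagonal argument handles all \(T\). By \eqref{eq:N} and
Proposition~\ref{prop:S}, the energy and entropy of \(f^k\) are bounded on
\([0,T]\), and so are \(\int_0^T\nm{f^k}{2+\gamma}\dd t\) and
\(\alpha\int_0^T\mathcal D\dd t\). Hence \(\jv^\gamma f^k\), and therefore
\(Kf^k\), are weakly relatively compact in \(L^1_{t,x,v}\).

Let \(\cG^k,\beta^k,\Theta^k\) be the quantities in \eqref{eq:mild} for the
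truncated equation, and put \(u^k=f^k+G-F\). Splitting according to whether
\(u'u_*'\le Auu_*\) gives Arkeryd's inequality, as in \cite{DL}: for every
\(A>1\),
\begin{equation}\label{eq:arkeryd}
 \alpha Q_{\chi_k}^+(f^k,f^k)\le A\,u^k\nu[u^k]+\frac{d^k}{\log A},
\end{equation}
where \(d^k\) does not depend on \(A\) and is bounded in \(L^1_{t,x,v}\). It
follows that \(\beta^k\) and \(\cG^k/(1+f^k)\) are uniformly integrable on
bounded sets of velocities. So is \(D\min\{f^k,A\}\), for each \(A\).

Together with the energy and entropy bounds, this makes \(f^{k\sharp}\)
equicontinuous in time with values in \(L^1\). Along a subsequence,
\(f^k(t)\rightharpoonup f(t)\) for every \(t\), with \(f\in C([0,T];L^1)\).

The averaging lemma \cite{DL,GLPS} states that if \(g^k\) and \(Dg^k\) are
locally weakly compact in \(L^1\), then \(\int\psi g^k\dd v\) is strongly
compact in \(L^1_{t,x}\) for \(\psi\in C_c(\R)\). Apply it to
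\(\min\{f^k,A\}\), and use the entropy and moment bounds. We obtain
\(\int\psi f^k\dd v\to\int\psi f\dd v\) in \(L^1_{t,x}\) for every continuous
\(\psi\) with \(|\psi|\le C\jv^\gamma\). Along a further subsequence, for
almost every \((t,x)\), the measures \(\jv^\gamma f^k\dd v\) converge
narrowly, and so do their tensor squares. At such points \(\chi_k\to1\)
locally uniformly in the velocities. Hence \(\beta^k\to\beta\) almost
everywhere and in \(L^1_{\rm loc}\), and
\[
 \int\psi\,\cG^k\dd v\to\int\psi\,\cG\dd v
 \quad\text{for almost every }(t,x),\qquad\psi\in C_c(\R).
\]
On the set
\[
 E_R=\Bigl\{(t,x,v):|v|\le R,\ \sup_k\int\langle u\rangle^\gamma
 f^k(t,x,u)\dd u\le R\Bigr\},
\]
inequality \eqref{eq:arkeryd} makes \(\cG^k\) itself uniformly integrable.
Thus \(\cG^k\rightharpoonup\cG\) in \(L^1(E_R)\). These sets exhaust the space
up to a null set.

\paragraph{The limit equation.}
Along a subsequence, \(\Theta^k\to\Theta\) uniformly on \([0,T]\) for almost
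every \((x,v)\). The sets
\(Z_R=\{(x,v):|v|\le R,\ \sup_k\Theta^k(T)\le R\}\) therefore exhaust
\(\T\times\R\) up to a null set. On \(Z_R\), formula \eqref{eq:mild} for
\(f^k\) gives
\[
 \sup_{t\le T}f^{k\sharp}(t)\le e^Rf^{k\sharp}(T),\qquad
 \int_0^T\cG^{k\sharp}\dd t\le e^Rf^{k\sharp}(T).
\]
By the entropy bound, the characteristics with \(f^{k\sharp}(T)>A\) carry a
uniformly small part of \(\cG^{k\sharp}\) when \(A\) is large. On the others,
\(\cG^k\le(1+Ae^R)\cG^k/(1+f^k)\). So \(\cG^{k\sharp}\) is uniformly integrable
on \((0,T)\times Z_R\). By the previous paragraph, its weak limit there is
\(\cG^\sharp\). The factors \(e^{\Theta^k}\) are bounded on this set and
converge almost everywhere, so we can pass to the limit in \eqref{eq:mild}.
Thus \(f\) satisfies Definition~\ref{def:DL}.

\end{document}
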